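# The full scaling diagram of aggregated autoregressive random fields on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puplinskaitė and Surgailis found the scaling limits of two aggregated stable autoregressive fields on $\mathbb Z^2$, away from certain critical parameter values. We find the limits in every dimension, for every finite-variance step law that spans the space (with arbitrary drift) and for many heavy-tailed ones, at all values of the mixing exponent. The sides of the summation box and the number of aggregated copies may grow at arbitrary rates. This settles the critical cases they left open. For the aggregated field we also give a necessary and sufficient condition for convergence in $C([0,1]^d)$.

## 1. Introduction

### The model

Fix $d\ge1$ and $1<\alpha\le2$. Let $\varepsilon(t)$, $t\in\mathbb Z^d$, be i.i.d. centred variables in the domain of normal attraction of a nondegenerate centred $\alpha$-stable law with characteristic function $e^{-\omega}$. Thus
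$$\mathbb Ee^{is\varepsilon(0)}=1-\omega(s)+o(|s|^\alpha)\quad(s\to0),\qquad \omega(s)=|s|^\alpha\omega(\operatorname{sgn}s),\qquad \operatorname{Re}\omega(1)>0.$$
Let $A\in[0,1)$ be independent of $\varepsilon$. Near $1$ it has a density $\phi(a)\sim\phi_1(1-a)^\beta$, where $\phi_1>0$ and $\beta>-1$. Let $(W_k)$ be a random walk on $\mathbb Z^d$ started at $0$. The autoregression
$$X(t)=A\sum_s\mathbb P(W_1=s)X(t-s)+\varepsilon(t)$$
has the stationary solution
$$X(t)=\sum_u g_A(t-u)\varepsilon(u),\qquad g_a(s)=\sum_{k\ge0}a^k\,\mathbb P(W_k=s).$$
For independent copies $X_j$ of $X$, put $\mathfrak X_m=m^{-1/\alpha}\sum_{j\le m}X_j$. The *aggregated field* $\mathfrak X_\infty$ is the stable mixed moving average defined by
$$\mathbb E\exp\Big(i\sum_t s_t\mathfrak X_\infty(t)\Big)=\exp\Big(-\mathbb E\sum_u\omega\Big(\sum_t s_tg_A(t-u)\Big)\Big).$$
It exists when $\mathbb E\sum_u g_A(u)^\alpha<\infty$.

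### Previous results

Puplinskaitė and Surgailis [1, Theorems 3.1 and 4.1] treated $d=2$, $m=\infty$, symmetric $\omega$, and boxes $\lambda\times\lambda^\gamma$. They considered two walks: **3N**, with equally likely steps $(1,0),(0,\pm1)$, and **4N**, the simple random walk. They proved a *scaling transition*: the limit of the partial sums is one field for all $\gamma>\gamma_0$ and a non-proportional field for all $\gamma<\gamma_0$. They excluded $\beta\in\{0,(\alpha-1)/2\}$ for 3N and $\beta=(\alpha-1)/2$ for 4N. In the remark following their Theorem 3.1, they call the existence of the excluded limits "an open and delicate question".

The closest other results are the following.

- For a random-graph model, Biermé, Durieu and Wang [2] obtained Gaussian limits in every dimension, with anisotropy along the coordinate axes. Surgailis [3] treated finite-variance linear fields on $\mathbb Z^3$.
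- Pilipauskaitė and Surgailis [4] showed, for planar finite-variance linear fields, that an oblique dependence axis forces $\gamma_0=1$. They list higher dimensions as open.
- Surgailis [5] treated boundary cases, with logarithmic normalization, for planar finite-variance linear fields. His method uses the spectral density and does not apply when $\alpha<2$. Shen and Wang [6] computed limiting covariances in a boundary case of another aggregation model.
- Simultaneous growth of $m$ and the sample size was solved for the AR(1) process ($d=1$, $W_k=k$), in [7] for $\alpha=2$ and in [8] for infinite variance.

### What is new

Theorem 1 contains the limit theorems of [1], and those of [7, 8] on simultaneous limits for $1<\alpha\le2$. To my knowledge, the following parts are new:

1. the critical cases of [1] for $\alpha<2$, with explicit constants;
2. the stable limits in every dimension, for general walks, including oblique ones, and arbitrary box sequences;
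3. simultaneous limits in $m$ and the box for $d\ge2$, with the sharp threshold on $m$;
4. the exact criterion for convergence in $C([0,1]^d)$.

The splitting of coordinates into three classes follows an idea of [2], and the Poisson-type limits generalize those of [7, 8]. We replace the pointwise Green function asymptotics of [1] by a concentration bound and interpolation between $L^1$ and $L^2$. No local limit theorem or aperiodicity assumption is needed.

## 2. Results

### The walk

We assume throughout:

**(W)** There are a basis $\ell_1,\dots,\ell_d$ of linear forms on $\mathbb R^d$ and numbers $\eta_1\ge\dots\ge\eta_d>0$ such that $(k^{-\eta_j}\ell_j(W_k))_j$ converges in law to a vector that is not concentrated on a proper linear subspace.

Every finite-variance walk whose steps span $\mathbb R^d$ satisfies (W). If its mean $v$ is zero, take all $\eta_j=1/2$. Otherwise take $\ell_1(v)=1$ with $\eta_1=1$, and $\ell_j(v)=0$ with $\eta_j=1/2$ for $j\ge2$. Walks in the strict normal domain of attraction of a full operator-stable law with real diagonalizable exponent also satisfy (W).

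Put
$$\kappa=1-\frac{\beta}{\alpha-1},\qquad\text{so that}\qquad(\alpha-1)\kappa=\alpha-1-\beta<\alpha.$$
We show in Section 5 that $\mathfrak X_\infty$ exists exactly when $\kappa<\sum_j\eta_j$. We assume this whenever $m=\infty$.

### Boxes and adapted coordinates

Consider a sequence of pairs $(n,m)$, where $n\in[1,\infty)^d$, $\min_i n_i\to\infty$, and either $m\to\infty$ or $m\equiv\infty$. After passing to a subsequence and relabelling the coordinates, assume $n_1\le\dots\le n_d$. Put $N=\operatorname{diag}(n_i)$.

For a nonzero form $\ell=\sum c_j\ell_j$, let $h(\ell)=\max\{\eta_j:c_j\ne0\}$. Write $x_1,\dots,x_d$ for the coordinate forms. For each $i$, fix a form
$$y_i\in x_i+\operatorname{span}(x_1,\dots,x_{i-1})\quad\text{that minimizes } h.$$
Put $h_i=h(y_i)$ and $H=\operatorname{diag}(h_i)$, and write $y=Ux$. The matrix $U$ is unit lower triangular and depends only on the walk and the ordering of the sides. The matrices $U_n=N^{-1}UN$ have determinant one, and they and their inverses are bounded.

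By Lemma 1 below, $k^{-H}UW_k$ converges in law to $Z(1)$, where $Z$ is a Lévy process. Write $\mathbb Ee^{i\xi\cdot Z(t)}=e^{-t\Psi(\xi)}$.

### Time scales

Define $T_0=m^{1/(1+\beta)}$, $T_i=n_i^{1/h_i}$ for $1\le i\le d$, and
$$\rho_i(t)=\frac{t^{h_i}}{n_i},\qquad K(t)=\prod_{i=1}^d\big(1\wedge\rho_i(t)^{-1}\big),\qquad w(t)=\big(t^\kappa K(t)\big)^{\alpha-1}.$$
For $\kappa\ge0$ put
$$\tau_-=T_0\wedge\inf\Big\{t\ge1:\sum_{i\ge1:\,T_i\le t}h_i\ge\kappa\Big\},\qquad \tau_+=T_0\wedge\inf\Big\{t\ge1:\sum_{i\ge1:\,T_i\le t}h_i>\kappa\Big\}.$$
Then $[\tau_-,\tau_+]$ is the set on which $w$ attains its maximum $w_*$ over $[1,T_0]$.

Call the sequence *regular* if $U_n\to U_\infty$ and, when $\kappa\ge0$, the following limits exist in $[0,\infty]$:
$$\lim\frac{\tau_+}{\tau_-},\qquad r_i=\lim\rho_i(\tau_-),\qquad \mu=\lim m\tau_-^{-1-\beta}\ge1.$$
Every sequence has a regular subsequence. Sequences in which the $n_i$, and $m$ if finite, grow as powers of one parameter are regular. Put $J=\{i:r_i>0\}$, and $J=\emptyset$ if $\kappa<0$.

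### Test functions and kernels

Let $\mathcal F$ be the set of real, compactly supported functions in $L^\alpha(\mathbb R^d)$. Convergence in $\mathcal F$ means $L^\alpha$ convergence with supports in a fixed compact set. Define
$$S(f)=\int f(N^{-1}x)\,\mathfrak X_m(\lceil x\rceil)\,dx,\qquad \tilde f=f\circ U_\infty^{-1},\qquad \Omega(f)=\int\omega(f(y))\,dy.$$
The usual partial sum over $\prod_i[1,n_ix_i]$ equals $S(f_n)$ for indicator functions $f_n\to1_{(0,x]}$.

For $r\in[0,\infty]^d$, put $P=\operatorname{diag}(1\wedge r_i^{-1})$ and $R=\operatorname{diag}(1\wedge r_i)$. For $z>0$, let $F^r_zf$ be the density of the signed measure
$$B\mapsto\int_0^\infty e^{-zt}\int f(y)\,\mathbb P\big(Py-RZ(t)\in B\big)\,dy\,dt. \tag{1}$$
Lemma 3 shows that this density exists and lies in $L^\alpha$ whenever we use it. With $\hat f(\xi)=\int e^{-i\xi\cdot y}f(y)\,dy$, its Fourier transform is $\hat f(P\xi)/(z+\Psi(R\xi))$.

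Finally, put $\Theta_\mu(y)=\mu(1-e^{-y/\mu})$ and $\Theta_\infty(y)=y$.

**Theorem 1.** *Along a regular sequence, $b^{-1}S(f_n)\to V(f)$ in law whenever $f_n\to f$ in $\mathcal F$. The convergence holds jointly for finitely many such sequences. Here $\mathbb Ee^{iV(f)}=e^{-\Gamma(f)}$, and $b$ and $\Gamma$ are as follows.*

*(i) If $\kappa<0$, then $b^\alpha=\det N$ and $\Gamma(f)=\mathbb E[(1-A)^{-\alpha}]\,\Omega(f)$.*

*(ii) If $\kappa\ge0$ and $\tau_+/\tau_-$ is bounded, then $b^\alpha=w_*\det N$ and*
$$\Gamma(f)=\phi_1\int_0^\infty\Theta_\mu\big(\Omega(F_z^r\tilde f)\big)\,z^\beta\,dz.$$

*(iii) If $\kappa\ge0$ and $\tau_+/\tau_-\to\infty$, then $\sum_{i\in J}h_i=\kappa$, and*
$$b^\alpha=\det N\,\Big(\prod_{i\in J}n_i^{\alpha-1}\Big)\log\frac{\tau_+}{\tau_-},\qquad \Gamma(f)=\phi_1\|u_J\|_\alpha^\alpha\int\omega\Big(\int\tilde f(y)\,dy_J\Big)dy_{J^c}.$$
*Here $u_J$ is the density of $(Z_i)_{i\in J}$ at an independent standard exponential time, and $\|u_\emptyset\|_\alpha=1$.*

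*In every case, $V(f)$ is nondegenerate if $\int f\ne0$.*

When $\mu=\infty$, the limit in (ii) is the integral of $F_z^r\tilde f(y)$ against a stable random measure with control measure $\phi_1z^\beta\,dy\,dz$. The limits in [1] have this form.

**Theorem 2.** *Let $m=\infty$ and let the sequence be regular. The fields $x\mapsto b^{-1}S(1_{(0,x]})$ converge in law in $C([0,1]^d)$ if and only if $\alpha=2$ or*
$$\text{for every } i \text{ there is } j\in J \text{ with } (U_\infty^{-1})_{ij}\ne0. \tag{C}$$
*Otherwise the limit has no continuous version.*

**Corollary 1 (the cases excluded in [1]).** *Let $m=\infty$ and $n=(\lambda,\lambda^\gamma)$. Let $\zeta$ be the Lévy process with $\mathbb Ee^{is\zeta(t)}=e^{-t\omega(s)}$. The partial sums divided by $\lambda^{\mathcal H}(\log\lambda)^{1/\alpha}$ converge in finite-dimensional distributions to $(\phi_1c/\alpha)^{1/\alpha}$ times the field in the table.*

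| Model | $\beta$ | $\gamma$ | $\mathcal H$ | Field | $c$ |
|---|---|---|---|---|---|
| 3N | $0$ | $>1/2$ | $1+\gamma/\alpha$ | $x_1\zeta(x_2)$ | $(2\gamma-1)3^{\alpha-1}$ |
| 3N | $(\alpha-1)/2$ | $<1/2$ | $\gamma+1/\alpha$ | $x_2\zeta(x_1)$ | $(1-2\gamma)(\sqrt3/2)^{\alpha-1}$ |
| 4N | $(\alpha-1)/2$ | $>1$ | $1+\gamma/\alpha$ | $x_1\zeta(x_2)$ | $2(\gamma-1)$ |
| 4N | $(\alpha-1)/2$ | $<1$ | $\gamma+1/\alpha$ | $x_2\zeta(x_1)$ | $2(1-\gamma)$ |

**Corollary 2 (the plane).** *For $d=2$, the field $\mathfrak X_\infty$ has a scaling transition if and only if $\beta<\alpha-1$. The transition point is $\gamma_0=h(x_2)/h(x_1)$.*

For finite-variance walks this gives $\gamma_0=1/2$ for nonzero horizontal drift, $\gamma_0=2$ for nonzero vertical drift, and $\gamma_0=1$ otherwise.

**Corollary 3 (oblique walks in any dimension).** *Write $x_i=\sum_jB_{ij}\ell_j$. Suppose that, whenever $\eta_k>\eta_{k+1}$, all $k\times k$ minors from the first $k$ columns of $B$ are nonzero. Then, for $m=\infty$ and $n_i=\lambda^{\gamma_i}$, the limit depends on $(\gamma_i)$ only through the signs of the differences $\gamma_i-\gamma_j$.*

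For a finite-variance walk with drift, the hypothesis says that no coordinate of the drift vanishes. So, for the present model, the planar phenomenon of [4] holds in every dimension.

**Corollary 4 (number of copies).** *Suppose $(n,\infty)$ is regular and of type (ii), with time scale $\tau_-$. The sums of $\mathfrak X_m$, with $m\to\infty$, have the same limit as those of $\mathfrak X_\infty$ if and only if $m/\tau_-^{1+\beta}\to\infty$.*

## 3. Estimates for the walk

Vectors carry the maximum norm. Constants do not depend on $n$ or $m$. Put $\psi(\xi)=1-\mathbb Ee^{i\xi\cdot UW_1}$.

**Lemma 1.** *The $h_i$ are a permutation of the $\eta_j$, and $k^{-H}UW_k$ converges in law to an infinitely divisible vector $Z(1)$. Moreover,*
$$t\psi(t^{-H}\xi)\to\Psi(\xi)\quad\text{locally uniformly as }t\to\infty, \tag{2}$$
*and there are $c>0$ and $c_0\in(0,1]$ such that*
$$|\psi(\xi)|\ge c\max_i|\xi_i|^{1/h_i}\qquad(|\xi|\le c_0). \tag{3}$$

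*Proof.* Expand $y_i$ in the basis $(\ell_j)$, and let $y_i^\circ$ be the sum of the terms with $\eta_j=h_i$. We claim that the $y_i^\circ$ are linearly independent.

If not, there is a nontrivial relation $\sum c_iy_i^\circ=0$ among indices with a common value $h_i=\eta$. The nonzero form $\ell=\sum c_iy_i$ then has $h(\ell)<\eta$. Let $i$ be the largest index with $c_i\neq0$. Then $\ell/c_i\in x_i+\operatorname{span}(x_1,\dots,x_{i-1})$, which contradicts the choice of $y_i$.

It follows that $(h_i)$ is a permutation of $(\eta_j)$, and that $k^{-H}UW_k$ converges to an invertible linear image $Z(1)$ of the limit in (W). As a limit of row sums of an infinitesimal i.i.d. array, $Z(1)$ is infinitely divisible. Taking logarithms of characteristic functions gives (2) for integer $t$, and local uniformity extends it to real $t$. Consequently $\Psi(s^H\xi)=s\Psi(\xi)$ for $s>0$.

Suppose $\Psi(\xi_0)=0$ for some $\xi_0\ne0$. The closed subgroup $\{\xi:\mathbb Ee^{i\xi\cdot Z(1)}=1\}$ then contains the curve $s^H\xi_0$. It is not discrete, so it contains a line. This puts $Z(1)$ in a linear hyperplane, contrary to (W).

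Hence $|\Psi|$ is bounded below on $\{|\xi|=1\}$. Apply (2) on this set with $t=1/\max_i|\xi_i|^{1/h_i}$ to obtain (3). ∎

Let $W(t)$ be the walk run in continuous time with jump rate one. Define
$$G_zf(y)=\int_0^\infty e^{-zt}\,\mathbb Ef\big(y+N^{-1}UW(t)\big)\,dt.$$
Fix a nonnegative $\chi\in C_c^\infty((1,2))$ with $\int\chi(v)\,dv/v=1$. For $z\ge0$ and $t>0$ put
$$\nu_{z,t}(B)=\int\chi(v)e^{-ztv}\,\mathbb P\big(N^{-1}UW(tv)\in B\big)\,dv,\qquad G_{z,t}f(y)=\int f(y+y')\,\nu_{z,t}(dy').$$
Then
$$G_z=\int_0^\infty G_{z,t}\,dt,\qquad \nu_{z,t}\le e^{-zt}\nu_{0,t},\qquad \nu_{0,t}(\mathbb R^d)\le2.$$
The characteristic function of $\nu_{z,t}$, which is also the Fourier multiplier of $G_{z,t}$, is
$$\varphi_{z,t}(\xi)=\int\chi(v)\,e^{-vt(z+\psi(N^{-1}\xi))}\,dv.$$
Since $\operatorname{Re}\psi\ge0$, we have $|z+\psi|\ge|\psi|$. Repeated integration by parts in $v$, together with (3), gives for every $M$
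$$|\varphi_{z,t}(\xi)|\le C_M\Big(1+\max_i\rho_i(t)|\xi_i|\Big)^{-M}\qquad\text{if }|N^{-1}\xi|\le c_0. \tag{4}$$
Averaging over time is what makes (4) hold in the direction of a drift.

We use two standard inequalities for a finite positive measure $\nu$ with characteristic function $\varphi$. First, if $f$ is supported in $B$, Hölder's inequality gives
$$\Big\|\int f(\cdot+y)\,\nu(dy)\Big\|_\alpha^\alpha\le\nu(\mathbb R^d)\,\sup_x\nu(x+B)^{\alpha-1}\,\|f\|_\alpha^\alpha. \tag{5}$$
Second, if $B$ is an axis-parallel box with sides at most $3\delta_i$, and $0<c\le1$, then
$$\sup_x\nu(x+B)\le C_c\Big(\prod_i\delta_i\Big)\int_{\{|\xi_i|\le c/\delta_i\ \forall i\}}|\varphi(\xi)|\,d\xi. \tag{6}$$
This is Esseen's concentration inequality [9]. It follows by integrating a product of Fejér kernels against $\nu$.

Let $\|f\|_*=\sum_{k\in\mathbb Z^d}\|f1_{k+[0,1)^d}\|_\alpha$. This norm dominates $\|f\|_1$ and $\|f\|_\alpha$. On functions supported in a fixed compact set, it is equivalent to $\|f\|_\alpha$.

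**Lemma 2.** *For all $z\ge0$ and $t>0$,*
$$\sup_x\nu_{0,t}(x+[0,1]^d)\le CK(t),\qquad \|G_{z,t}f\|_\alpha\le Ce^{-zt}K(t)^{1-1/\alpha}\|f\|_*. \tag{7}$$
*If $w(t)\le w_0(t/\tau)^p$ for all $t>0$, where $p>-1-\beta$, then for $z>0$*
$$z^{1+\beta}\|G_zf\|_\alpha^\alpha\le C_p\,w_0\,(z\tau)^{-p}\|f\|_*^\alpha. \tag{8}$$

*Proof.* Use (6) with $\delta_i=1$ and $c=c_0$, and (4) with $M=2d$. The integrand is at most $C\prod_i(1+\rho_i(t)|\xi_i|)^{-2}$, which gives the first bound in (7). For the second, apply (5) on each unit cube and add.

For (8), substitute $K(t)^{\alpha-1}=t^{1+\beta-\alpha}w(t)$ into (7) and integrate over $t$. The resulting integral is
$$\int_0^\infty e^{-zt}t^{(1+\beta+p)/\alpha-1}\,dt=C_p\,z^{-(1+\beta+p)/\alpha}.\qquad∎$$

## 4. Convergence at one time scale

**Lemma 3.** *Suppose $\min_i n_i\to\infty$, $\tau\to\infty$, and $\rho_i(\tau)\to r_i\in[0,\infty]$. Put $I=\{i:r_i=\infty\}$ and $h_I=\sum_{i\in I}h_i$, and assume $(\alpha-1)h_I<\alpha$. If $f_n\to f$ in $\mathcal F$ and $z>0$, then the measure (1) has a density $F_z^rf\in L^\alpha$, and*
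$$\frac{\Omega(G_{z/\tau}f_n)}{\tau^{1+\beta}w(\tau)}\to\Omega(F_z^rf). \tag{9}$$

*Proof.* Put $D=\operatorname{diag}(1\vee\rho_i(\tau))$. Then $\det D=1/K(\tau)$ and $D^{-1}\to P$. Also $N^{-1}D^{-1}=\tau^{-H}R_n$, where $R_n\to R$. Define
$$F_n(y)=\tau^{-1}\det D\,(G_{z/\tau}f_n)(Dy)=\int_0^\infty(T_{n,t}f_n)(y)\,dt,$$
where $(T_{n,t}g)(y)=\det D\,(G_{z/\tau,\tau t}\,g)(Dy)$.

For large $n$ we have $K(\tau t)/K(\tau)\le Ct^{-h_I}$ for all $t>0$. So (7) gives
$$\|T_{n,t}g\|_\alpha\le Ce^{-zt}t^{-h_I(1-1/\alpha)}\|g\|_*. \tag{10}$$
By hypothesis, the right side is integrable in $t$.

Fix $t$, and first let $\hat g\in C_c^\infty$. The Fourier transform of $T_{n,t}g$ is
$$\hat g(D^{-1}\xi)\int\chi(v)\exp\big\{-vt\big(z+\tau\psi(\tau^{-H}R_n\xi)\big)\big\}\,dv.$$
It converges pointwise by (2).

Where the first factor is nonzero, $D^{-1}\xi$ is bounded. There the coordinates $\xi_i$ with $i\notin I$ are bounded, and $|N^{-1}D^{-1}\xi|\le c_0$ for large $n$. By (4), the second factor is then at most $C_M(1+\max_{i\in I}t^{h_i}|\xi_i|)^{-M}$.

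Dominated convergence and Plancherel's theorem show that $T_{n,t}g$ converges in $L^2$. Also $\|T_{n,t}g\|_1\le2\|g\|_1$. By interpolation, $T_{n,t}g$ is Cauchy in $L^\alpha$.

Such functions $g$ are dense in the Schwartz space, so they approximate $f$ in $\|\cdot\|_*$. By (10), $T_{n,t}f_n$ converges in $L^\alpha$ for each $t$. By (10) and dominated convergence, $F_n$ converges in $L^\alpha$.

To identify the limit, note that
$$\hat F_n(\xi)=\frac{\hat f_n(D^{-1}\xi)}{z+\tau\psi(\tau^{-H}R_n\xi)}\to\frac{\hat f(P\xi)}{z+\Psi(R\xi)}$$
pointwise and boundedly. So the limit is the density of (1).

Finally, $\Omega$ is continuous on $L^\alpha$, and
$$\Omega(G_{z/\tau}f_n)=\tau^\alpha K(\tau)^{\alpha-1}\Omega(F_n)=\tau^{1+\beta}w(\tau)\,\Omega(F_n).\qquad∎$$

## 5. Proof of Theorem 1

### Step 1. Reduction to $G_z$

Let $\bar f_n$ be obtained by averaging $f_n$ over each cell $N^{-1}(t+(-1,0]^d)$, $t\in\mathbb Z^d$. Averaging is a contraction of $L^\alpha$ and converges strongly to the identity. Hence $\bar f_n\to f$ and $f_n^\sharp:=\bar f_n\circ U_n^{-1}\to\tilde f$ in $\mathcal F$.

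For finite $m$,
$$S(f_n)=m^{-1/\alpha}\sum_{j\le m}\sum_uc_{A_j}(u)\varepsilon_j(u),\qquad c_a(u)=\sum_sg_a(s)\bar f_n\big(N^{-1}(u+s)\big).$$
The series converges absolutely almost surely, because $c_a\in\ell^1$. Put
$$z=\frac{1-a}{a},\qquad Y(z)=b^{-\alpha}\sum_u\omega(c_a(u)).$$
Summing over the Poisson number of jumps gives
$$g_a(s)=(1+z)\int_0^\infty e^{-zt}\,\mathbb P(W(t)=s)\,dt.$$
The function $\sum_sg_a(s)\bar f_n(\cdot+N^{-1}s)$ is constant on cells, and $U_nN^{-1}=N^{-1}U$. Therefore
$$Y(z)=\frac{\det N}{b^\alpha}\,\Omega\Big(\sum_sg_a(s)\bar f_n(\cdot+N^{-1}s)\Big)=\frac{\det N}{b^\alpha}(1+z)^\alpha\,\Omega(G_zf_n^\sharp). \tag{11}$$
The first expression, which is also valid at $a=0$, gives
$$|Y(z)|\le Cb^{-\alpha}\det N\,(1-a)^{-\alpha}\|f_n\|_\alpha^\alpha. \tag{12}$$

Near zero, the variable $z_A=(1-A)/A$ has a density $\varrho(z)\sim\phi_1z^\beta$. Fix $z_0\in(0,1)$ such that $\varrho(z)\le2\phi_1z^\beta$ on $(0,z_0)$.

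*Existence of $\mathfrak X_\infty$.* Put $\eta=\sum_j\eta_j$. Take $n=(1,\dots,1)$ and let $f_n$ be the indicator of one cell. If $\kappa<\eta$, choose $s$ with $\kappa\vee0<s<\eta\wedge\frac{\alpha}{\alpha-1}$. Then $K(t)\le t^{-s}$. By (7) and (11), applied with $\omega=|\cdot|^\alpha$, we get $\sum_ug_a(u)^\alpha\le Cz^{(\alpha-1)s-\alpha}$ for $z<z_0$. This is integrable against $z^\beta dz$.

Conversely, by tightness in (W), $g_a$ puts mass at least $c/z$ on a set of $O(z^{-\eta})$ lattice points as $z\to0$. Hölder's inequality gives $\sum_ug_a(u)^\alpha\ge cz^{(\alpha-1)\eta-\alpha}$. This is not integrable against $z^\beta dz$ if $\kappa\ge\eta$.

### Step 2. The main limit

We prove that, for every stable exponent $\omega$ as in Section 1,
$$\mathbb E\,\Theta_m(Y(z_A))\to\Gamma(f). \tag{13}$$
For $\operatorname{Re}y\ge0$ we use the elementary bounds
$$|\Theta_m(y)|\le|y|\wedge2m,\qquad|\Theta_m(y)-y|\le|y|^2/m.$$

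**Case (i).** By the first expression in (11) and continuity of translations in $L^\alpha$, we have $Y(z)\to(1-a)^{-\alpha}\Omega(f)$. Since $\kappa<0$ means $\mathbb E(1-A)^{-\alpha}<\infty$, (13) follows from (12) by dominated convergence.

**A bound for cases (ii) and (iii).** Put $\Lambda=1$ in case (ii) and $\Lambda=\log(\tau_+/\tau_-)$ in case (iii).

In case (iii), no $T_i$ lies in $(\tau_-,\tau_+)$. So eventually $J=\{i\ge1:T_i\le\tau_-\}$, $\sum_Jh_i=\kappa$, and $w_*=\prod_Jn_i^{\alpha-1}$. Thus $b^\alpha=\Lambda w_*\det N$ in both cases.

The function $\log w$ is concave and piecewise linear in $\log t$. Its slopes belong to the finite set
$$\Big\{(\alpha-1)\Big(\kappa-\sum_{i\in I}h_i\Big):I\subset\{1,\dots,d\}\Big\}.$$
Fix $\theta\in(0,1+\beta)$ smaller than the absolute value of every nonzero element of this set. By concavity, for all $t>0$,
$$\begin{aligned}
w(t)&\le w_*(t/\tau_-)^{p}&&\text{if }\kappa>0,\\
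w(t)&\le w_*&&\text{if }\tau_-<T_0,\\
w(t)&\le w_*(t/\tau_+)^{-\theta}&&\text{if }\tau_+<T_0,
\end{aligned}\tag{14}$$
where $p\ge\theta$ is the left slope at $\tau_-$. We claim that
$$z^{1+\beta}\big(|Y(z)|\wedge2m\big)\le C\min\{\Lambda^{-1},(z\tau_-)^{-\theta},(z\tau_+)^\theta\}\qquad(0<z<z_0). \tag{15}$$
To see this, combine (8) and (11) with (14) in three ranges.

- If $z\ge1/\tau_-$, then $\tau_->1$, so $\kappa>0$. Use the first line of (14).
- If $1/\tau_+<z<1/\tau_-$, then $\tau_-<T_0$. Use the second line.
- If $z\le1/\tau_+$ and $\tau_+<T_0$, use the third line. If instead $\tau_+=T_0$, use $mz^{1+\beta}=(z\tau_+)^{1+\beta}$. This suffices in case (ii). In case (iii), the second line supplies the remaining bound $C\Lambda^{-1}$.

If $\kappa=0$, then $\tau_-=1$ and $\tau_+\to\infty$. So in case (ii) we have $\kappa>0$ and $\tau_-\to\infty$, and (14) at $t=1$ gives $w_*\ge\tau_-^\theta$. In case (iii), $w_*\ge1$ and $\Lambda\to\infty$. In both cases $\Lambda w_*\to\infty$, so by (12) the event $\{z_A\ge z_0\}$ contributes $o(1)$ to (13).

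**Case (ii).** Put $\tau=\tau_-$ and $\mu_n=m\tau^{-1-\beta}$. The remaining part of the expectation equals
$$\int_0^{z_0\tau}\Theta_{\mu_n}\big(\tau^{-1-\beta}Y(z/\tau)\big)\,\tau^\beta\varrho(z/\tau)\,dz.$$
If $r_i=\infty$, then eventually $T_i<\tau_-$. Hence $\sum_{r_i=\infty}h_i<\kappa$, and Lemma 3 applies. Together with (11), it gives
$$\tau^{-1-\beta}Y(z/\tau)\to\Omega(F_z^r\tilde f).$$
By (15), the integrand is bounded by $Cz^{-1}(z\wedge z^{-1})^\theta$. Dominated convergence proves (13).

The same bound shows that $\int(|\Omega(F_z^r\tilde f)|\wedge2\mu)z^\beta dz<\infty$. By dominated convergence again,
$$\Gamma(sf)\to0\quad(s\to0),\qquad\text{and, if }\mu<\infty,\quad\Gamma(sf)=o(s^\alpha)\quad(s\to\infty). \tag{16}$$

**Case (iii).** By (15), the values $z<z_0$ outside $(1/\tau_+,1/\tau_-)$ contribute at most
$$C\int_0^1(\Lambda^{-1}\wedge v^\theta)\,\frac{dv}{v}\to0.$$
Inside that interval, substitute $z=\tau_-^{-1}e^{-\Lambda v}$. The contribution becomes
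$$\int_0^1\Lambda z\varrho(z)\,\Theta_m(Y(z))\,1_{\{z<z_0\}}\,dv.$$
The integrand is bounded, by (15).

Fix $v\in(0,1)$ and put $\tau=1/z$. Then $\tau\to\infty$ and $w(\tau)=w_*$. Also $\rho_i(\tau)\to r_i'$, where $r_i'=\infty$ for $i\in J$ and $r_i'=0$ otherwise. Since $(\alpha-1)\sum_Jh_i=(\alpha-1)\kappa<\alpha$, Lemma 3 and (11) give
$$\Lambda z^{1+\beta}Y(z)\to\Omega(F_1^{r'}\tilde f).$$
As $mz^{1+\beta}\ge1$, we have $|Y(z)|/m\le C/\Lambda\to0$. So $\Theta_m(Y(z))$ may be replaced by $Y(z)$, and the integral tends to $\phi_1\Omega(F_1^{r'}\tilde f)$.

For $r'$, the measure (1) is a product measure. Lemma 3 therefore shows that $u_J$ exists and lies in $L^\alpha$, and that
$$F_1^{r'}\tilde f(y)=u_J(-y_J)\int\tilde f(y_J',y_{J^c})\,dy_J'.$$
This proves (13).

### Step 3. From (13) to convergence in law

If $m=\infty$, then $\mathbb Ee^{iS(f_n)/b}=e^{-\mathbb EY(z_A)}\to e^{-\Gamma(f)}$.

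If $m<\infty$, put $a_j(u)=b^{-1}m^{-1/\alpha}c_{A_j}(u)$. By independence and (13),
$$\mathbb E\exp\Big(-\sum_{j,u}\omega(a_j(u))\Big)=\Big(1-\frac{\mathbb E\,\Theta_m(Y(z_A))}{m}\Big)^m\to e^{-\Gamma(f)}. \tag{17}$$
This handles exactly stable innovations. For general ones, let $e_1$ be the first unit vector and put
$$\Sigma=\sum_{j,u}|a_j(u)|^\alpha,\qquad\Sigma'=\sum_{j,u}|a_j(u+e_1)-a_j(u)|^\alpha.$$
Apply (17) with the exponent $|\cdot|^\alpha$. Applied to $sf_n$, and followed by $s\to0$, it shows that $\Sigma$ is tight. Applied to $f_n(\cdot+e_1/n_1)-f_n\to0$, it shows that $\Sigma'\to0$ in probability.

Among any $k$ consecutive sites in direction $e_1$, one has $|a_j(u)|\le(\Sigma/k)^{1/\alpha}$. Hence, for every $k$,
$$a_*:=\sup_{j,u}|a_j(u)|\le(\Sigma/k)^{1/\alpha}+k(\Sigma')^{1/\alpha}.$$
So $a_*\to0$ in probability.

There is a nondecreasing function $\Delta$ with $\Delta(0+)=0$ such that
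$$|\mathbb Ee^{is\varepsilon(0)}-e^{-\omega(s)}|\le|s|^\alpha\Delta(|s|).$$
Conditioning on the $A_j$ shows that $\mathbb Ee^{iS(f_n)/b}$ differs from the left side of (17) by at most $\mathbb E[2\wedge\Sigma\Delta(a_*)]$, which tends to zero.

In all cases $\Gamma(sf)\to0$ as $s\to0$. Lévy's continuity theorem and the Cramér–Wold device now give the joint convergence.

If $\int f\ne0$, then $F_z^r\tilde f$ has integral $z^{-1}\int f\ne0$, and the same holds with $r'$ in place of $r$. Thus $\operatorname{Re}\Gamma(f)>0$ in each case, and $V(f)$ is nondegenerate. ∎

## 6. Proof of Theorem 2

For a box $B\subset[0,1]^d$ of volume $|B|$, use the notation of Step 1 with $f_n=1_B$, and put
$$\sigma(B)=b^{-\alpha}\,\mathbb E\sum_uc_A(u)^\alpha.$$
The variable $S(1_B)/b$ is centred and stable. Hence $\mathbb E|S(1_B)/b|^q\le C_q\sigma(B)^{q/\alpha}$ for $0<q<\alpha$, and for all $q>0$ if $\alpha=2$.

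**Tightness criterion.** It suffices to find $q>1$ and $q'>0$ such that
$$\mathbb E|S(1_B)/b|^q\le C|B|^{1+q'}. \tag{18}$$
This is the usual dyadic argument, which we recall. Let $M_k$ be the maximum of $|S(1_B)/b|$ over dyadic boxes with sides $2^{-k_i}$. Then (18) gives $\|M_k\|_q\le C2^{-(q'/q)\sum k_i}$. A box with dyadic rational corners is a disjoint union of dyadic boxes, at most $2^d$ of each shape. So the modulus of continuity at distance $2^{-l}$ is at most $C\sum_{\max k_i\ge l}M_k$. This tends to zero in $L^q$ as $l\to\infty$, uniformly in $n$.

**The case $\alpha=2$.** Integrating (8) with the bounds (14), and using (12), gives $\sigma(B)\le C\|1_B\|_2^2=C|B|$. For $\kappa<0$, (12) alone gives this. So (18) holds with $q=4$.

**The case where (C) holds.** Then $J\neq\emptyset$, so $\kappa>0$. Let the shortest side of $B$ be the $i$-th, of length $\delta_0$, and put $\delta=\delta_0\vee n_i^{-1}$.

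The function $\bar f_n$ is supported in a box $B'$ whose $i$-th side is $3\delta$ and whose other sides are $3$. It has integral $|B|$ and is bounded by $\delta_0/\delta$. Hence
$$\|f_n^\sharp\|_\alpha^\alpha\le|B|(\delta_0/\delta)^{\alpha-1}. \tag{19}$$

We estimate $Q(t)=\sup_x\nu_{0,t}(x+U_nB')$. Apply (6) to the image of $\nu_{0,t}$ under $U_n^{-1}$:
$$Q(t)\le C\delta\int_{\{|\xi_i|\le c/\delta,\ |\xi_k|\le c\ (k\ne i)\}}|\varphi_{0,t}(\vartheta)|\,d\xi,\qquad\vartheta=U_n^{-\top}\xi.$$
Since $N^{-1}\vartheta=U^{-\top}N^{-1}\xi$, the bound (4) applies when $c$ is small.

Choose $j$ as in (C). On the domain of integration, $\vartheta_j=(U_n^{-1})_{ij}\xi_i+O(1)$. So $|\vartheta|\le C(1+|\vartheta_j|)$ for large $n$. Writing $\rho_k=\rho_k(t)$, we obtain
$$1+\max_k(1\vee\rho_k)|\vartheta_k|\le C(1\vee\rho_j^{-1})\Big(1+\max_k\rho_k|\vartheta_k|\Big).$$
Now use (4) with $M=d+1$ and integrate over all $\vartheta\in\mathbb R^d$. This gives
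$$Q(t)\le C\delta\,(1\vee\rho_j(t)^{-1})^{d+1}K(t).$$

We also have $Q(t)\le CK(t)$ by (7), and $\rho_j(t)^{-1}\le C(\tau_-/t)^{h_j}$ because $j\in J$. A geometric mean of the two bounds on $Q$ gives, for a sufficiently small fixed $s\in(0,1)$,
$$Q(t)^{\alpha-1}\le C\delta^{s(\alpha-1)}\,(1\vee\tau_-/t)^{\theta/2}K(t)^{\alpha-1}.$$
By (14),
$$(1\vee\tau_-/t)^{\theta/2}w(t)\le w_*\min\{(t/\tau_-)^{\theta/2},\,1,\,(t/\tau_+)^{-\theta}\}.$$
Using (5) and integrating over $t$ as in the proof of (8), we get
$$z^{1+\beta}\|G_zf_n^\sharp\|_\alpha^\alpha\le C\delta^{s(\alpha-1)}\|f_n^\sharp\|_\alpha^\alpha\,w_*\min\{(z\tau_-)^{-\theta/2},\,1,\,(z\tau_+)^\theta\}.$$
The integral of this minimum against $dz/z$ is at most $C\Lambda$.

Since $c_a(u)$ is nonnegative and nondecreasing in $a$, the contribution of $\{z_A\ge z_0\}$ to $\sigma(B)$ is at most a constant times that of $\{z_A<z_0\}$. With (11) and (19), this yields
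$$\sigma(B)\le C|B|\,\delta_0^{s(\alpha-1)}\le C|B|^{1+s(\alpha-1)/d}.$$
So (18) holds for $q$ close enough to $\alpha$.

**Necessity.** Let $\alpha<2$, and suppose (C) fails for the index $i$. We show that the process
$$x_i\mapsto V(1_{(0,x]}),\qquad x_k=1\ \ (k\ne i),$$
has independent increments. This is clear in case (i).

In cases (ii) and (iii), the coordinate $(U_\infty^{-1}y)_i$ depends only on $y_{J^c}$. The map $y\mapsto Py-RZ(t)$ in (1), for $r$ or $r'$, leaves $y_{J^c}$ unchanged. So test functions supported in disjoint slabs $\{s<x_i\le s'\}$ give kernels with disjoint supports. Since $\mu=\infty$, $\Gamma$ is additive on such functions, which proves independence.

A continuous process with independent increments that starts at zero is Gaussian. This process is nondegenerate and $\alpha$-stable with $\alpha<2$, so it has no continuous version. ∎

## 7. Proofs of the corollaries

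**Corollary 1.** In both models we may take $U$ to be the identity.

For 3N, $(h_1,h_2)=(1,\frac12)$, $(T_1,T_2)=(\lambda,\lambda^{2\gamma})$, and $\Psi(\xi)=(-i\xi_1+\xi_2^2)/3$. Hence
$$u_{\{1\}}(x)=3e^{-3x}1_{\{x>0\}},\qquad u_{\{2\}}(x)=\tfrac{\sqrt3}{2}e^{-\sqrt3|x|}.$$
The corresponding values of $\|u_J\|_\alpha^\alpha$ are $3^{\alpha-1}/\alpha$ and $(\sqrt3/2)^{\alpha-1}/\alpha$.

For 4N, $h_1=h_2=\frac12$, $(T_1,T_2)=(\lambda^2,\lambda^{2\gamma})$, and $\Psi(\xi)=(\xi_1^2+\xi_2^2)/4$. Hence $u_{\{i\}}(x)=e^{-2|x|}$ and $\|u_{\{i\}}\|_\alpha^\alpha=1/\alpha$.

In each row of the table, $\kappa=h_i$ for the index $i$ with the smaller $T_i$. So $\{\tau_-,\tau_+\}=\{T_1,T_2\}$, and Theorem 1(iii) applies with $J=\{i\}$. ∎

**Corollary 2.** If $\kappa\le0$, Theorem 1 gives a stable white noise for every $\gamma$, so there is no transition. Let $0<\kappa<\eta_1+\eta_2$.

If $h(x_1)\ne h(x_2)$ or $\eta_1=\eta_2$, we may take $U$ to be the identity for both orderings of the sides. Otherwise $h(x_1)=h(x_2)=\eta_1>\eta_2$ and $\gamma_0=1$. The shorter side then receives the exponent $\eta_1$, and $U_\infty$ is the identity for $\gamma\ne1$.

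In either situation, $T_1/T_2\to0$ for $\gamma>\gamma_0$ and $T_2/T_1\to0$ for $\gamma<\gamma_0$. The data that determine $\Gamma$ are therefore constant on each side of $\gamma_0$. Call the two limits $V_+$ and $V_-$.

For $\gamma>\gamma_0$,
$$w_*=(n_1^{s_1}n_2^{s_2})^{\alpha-1},\qquad s_1=1\wedge\frac{\kappa}{h_1}>s_2=\frac{(\kappa-h_1)_+}{h_2}.$$
Apply Theorem 1 also to the boxes $(x_1\lambda,x_2\lambda^\gamma)$ and compare the normalizations. This shows that $V_+(1_{(0,x]})$ has the law of
$$\prod_{i=1}^2x_i^{(1+(\alpha-1)s_i)/\alpha}\;V_+(1_{(0,1]^2}).$$
For $V_-$ the same formula holds with exponents satisfying $s_2>s_1$. So $V_+$ and $V_-$ are not proportional. ∎

**Corollary 3.** Given $i$, let $k\ge i$ be the last index with $\eta_k=\eta_i$. By the hypothesis on minors (or trivially if $k=d$), every nonzero form in the span of any $k$ coordinates has $h\ge\eta_k$. So $h_i\ge\eta_i$, and Lemma 1 forces $h_i=\eta_i$ for every ordering of the sides.

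Thus, for $i<j$, the ratio $T_i/T_j$ equals $1$ if $\gamma_i=\gamma_j$ and $\eta_i=\eta_j$, and tends to $0$ otherwise. The signs of the differences $\gamma_i-\gamma_j$ therefore determine $U$, $U_\infty$, $r$, and the applicable case of Theorem 1. ∎

**Corollary 4.** The time scales for $(n,m)$ are $T_0\wedge\tau_\pm$. If $m/\tau_-^{1+\beta}\to\infty$, they eventually equal $\tau_\pm$, and $\mu=\infty$. The normalization and the limit are then unchanged.

Otherwise, some regular subsequence is of type (ii) with $\mu<\infty$. For $\int f\neq0$ its limit is nondegenerate and, by (16), not $\alpha$-stable. By convergence of types, no other normalization gives a nondegenerate $\alpha$-stable limit. ∎
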